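\documentclass{amsart}

\usepackage{amssymb,times}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cw}{cw}
\newcommand{\M}{\overline{M}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}

\title[Complete families from branched covers]{The dimension of complete
families of curves obtained from branched covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
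Kodaira's method produces complete subvarieties of $M_g$ by moving the branch
points of a cover. With double covers, each new parameter doubles the genus.
Branch points of a non-Galois cover can collide while the curve stays smooth,
so one may hope that other covers do better. We show that they do not, once
the genus of the base is large in terms of the monodromy group: in degree $m$
the method gives at most $\log_2 m$ parameters. The bound is attained, and only
by composites of double covers. Hence iterating the method with covers of
bounded degree gives dimension at most $\log_2 g+O(1)$.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. The following question was asked by Harris \cite{H}.

\begin{question}\label{q:harris}
What is the largest dimension of a complete subvariety of $M_g$?
\end{question}

Diaz \cite{D} proved that it is at most $g-2$. The question is open for every
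$g\geq4$; see Grushevsky and Ritzenthaler \cite{GR} for a recent account.
Examples of large dimension come from the method of Kodaira \cite{K} and
Atiyah \cite{A}. One chooses a complete family of configurations of points on a
curve, forms the covers branched at these points, and repeats. With double
covers this gives dimension $d$ in genus of order $2^d$; see
Gonz\'alez-D\'iez and Harvey \cite{GH} and Zaal \cite{Z}. Recently Stewart
\cite{S} extended the construction of \cite{GH}, and Chen, Gounelas and Ottem
\cite{CGO} found complete curves of configurations of any number of distinct
points on any curve of genus at least $2$.

On a fixed curve, a complete family of configurations of \emph{distinct} points
has dimension at most one (see \cite{CGO}). But branch points do not have to
stay distinct. If two of them have monodromies $(12)$ and $(23)$, they can
collide and the limit is a smooth cover. In degree $m$ as many as $m-1$ branch
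points can collide in this way. If all this freedom could be used, one would get
complete subvarieties of dimension linear in the genus.

\begin{question}\label{q:kodaira}
Can Kodaira's method be improved by using other covers and letting the branch
points collide?
\end{question}

We make the method precise as follows. Fix a smooth projective curve $Y$ of
genus $h\geq2$, a transitive group $G\subset S_m$ with $m\geq2$, and nontrivial
conjugacy classes $c_1,\dots,c_n$ of $G$. The associated \emph{Hurwitz space}
parametrizes the covers $f:C\to Y$ of degree $m$ with distinct branch points
$x_1,\dots,x_n$ which, for some numbering of the sheets, have monodromy group
$G$ and local monodromy in $c_i$ at $x_i$. It is a finite unramified cover of
the configuration space $F(Y,n)\subset Y^n$. If $r$ is the degree of the
ramification divisor, the genus $g$ of $C$ satisfies
\begin{equation}\label{eq:RH}
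  g-1=m(h-1)+r/2 .
\end{equation}
Let $H$ be a nonempty union of connected components of the Hurwitz space, and
let $\Gamma$ be the closure of its image in $Y^n\times\M_g$.

\begin{definition}
Let $U\subset Y^n$ be the open set of points over which $\Gamma$ does not meet
the boundary of $\M_g$. For an irreducible complete subvariety $W\subset U$,
the \textbf{Kodaira subvariety} $Z(W)\subset M_g$ is the projection of
$\Gamma\cap(W\times\M_g)$.
\end{definition}

The set $Z(W)$ is complete and has the same dimension as $W$
(Proposition~\ref{prop:finite}). In the classical construction $W$ is a curve
in $F(Y,n)$.

We reduce the problem of bounding $\dim W$ to one about permutations. Call
conjugacy classes $c_1,\dots,c_k$ \emph{acyclic} if, for every choice of
$\tau_i\in c_i$, the incidence graph between the $m$ letters and the cycles of
$\tau_1,\dots,\tau_k$ is a forest.

\begin{lemma}\label{lem:main}
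Let a finite group $G$ act transitively on a set $\Omega$ with $m$ elements.
Let $c_1,\dots,c_k$ be acyclic conjugacy classes, and suppose that the elements
of $c_i$ move $s_i>0$ points.
\begin{enumerate}[\upshape(1)]
\item We have $2^k\leq m$.
\item If $2^k=m$, there is a chain of $G$-invariant partitions, from
$\{\Omega\}$ to the partition into points, in which each step divides every
block in two.
\item If $k\geq1$, then $2^k\leq s_1+\dots+s_k$.
\end{enumerate}
\end{lemma}

Let $\rk(G)$ be the least number of generators of $G$. Let $\cw(G)$ be the
least $w$ such that every element of $[G,G]$ is a product of $w$ commutators.
From the lemma we deduce:

\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{enumerate}[\upshape(a)]
\item $H$ is the whole Hurwitz space and $h\geq\rk(G)+\cw(G)$;
\item $H$ is arbitrary and $h\geq3|G|$.
\end{enumerate}
Then a Kodaira subvariety of dimension $d\geq1$ satisfies
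\begin{equation*}
  2^d\leq m \qquad\text{and}\qquad 2^d\leq 2r .
\end{equation*}
If $2^d=m$, every cover in $H$ is a composite of $d$ double covers. Conversely,
for every $d\geq1$ there are a group and classes of degree $m=2^d$ which give a
Kodaira subvariety of dimension $d$ over every curve $Y$ of genus at least $2$.
\end{theorem}

For $G=S_m$ the inequality in (a) holds as soon as $h\geq3$, since every even
permutation is a commutator \cite{O}.

Now consider iterating the method. Let $Z\subset M_h$ and $Z'\subset M_g$ be
irreducible and complete. We say that $Z'$ is obtained from $Z$ by a \emph{step
of degree $m$} if it is the projection of an irreducible closed subvariety of
$Z\times M_g$ whose fibre over each $[Y]\in Z$ lies in a finite union of
Kodaira subvarieties made from degree $m$ covers of $Y$.

\begin{corollary}\label{cor:tower}
Let $Z_j\subset M_{g_j}$, for $0\leq j\leq N$, be obtained from one another by
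steps of degrees $m_1,\dots,m_N$, with $g_0\geq2$. If every step satisfies
\textup{(a)} or \textup{(b)}, then
\begin{equation*}
  \dim Z_N-\dim Z_0\leq\log_2\frac{g_N-1}{g_0-1}.
\end{equation*}
If we assume only that $m_j\leq M$ for all $j$, the inequality holds with
$M\log_2(6\cdot M!)$ added to the right side.
\end{corollary}

\noindent\emph{Remark.} So Question~\ref{q:kodaira} has a negative answer for
covers of bounded degree: up to an additive constant, nothing improves on
double covers. This falls short of answering Question~\ref{q:harris}. The
theorem does not apply to complete families which use only some of the covers
in a component of the Hurwitz space over their branch loci. Nor does it apply
when $h$ is too small for (a) and (b).

\medskip

The proof of Lemma~\ref{lem:main} uses a Riesz product, a standard device in
the theory of lacunary series \cite{R}. The lemma is related to the problem of
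rainbow cycles in edge-coloured graphs, posed by Keevash, Mubayi, Sudakov and
Verstra\"ete \cite{KMSV}; see also \cite{ABSZZ}. In case (b) we use a
pigeonhole argument of Dunfield and Thurston \cite[Section~6]{DT} to find
simple closed curves with trivial monodromy.

\section{Combinatorial Preliminaries}

Let $\Omega$ be a set with $m$ elements. The \textbf{index} $\ind(\tau)$ of a
permutation $\tau$ of $\Omega$ is $m$ minus the number of its orbits. If $\tau$
moves $s$ points, then $\ind(\tau)\geq s/2$.

\begin{definition}
Let $\tau=(\tau_1,\dots,\tau_k)$ be permutations of $\Omega$. The vertices of
the \textbf{incidence graph} $T(\tau)$ are the points of $\Omega$ and the pairs
$(i,O)$, where $O$ is an orbit of $\tau_i$. An edge joins $x$ to $(i,O)$
whenever $x\in O$.
\end{definition}

The graph has $km$ edges, so
\begin{equation}\label{eq:euler}
  \chi(T(\tau))=m-\sum_{i=1}^k\ind(\tau_i).
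\end{equation}
Its components correspond to the orbits of
$\langle\tau_1,\dots,\tau_k\rangle$. Thus it is a forest exactly when
\eqref{eq:euler} equals the number of these orbits. In particular, if $T(\tau)$
is a forest and no $\tau_i$ is the identity, then $k\leq m-1$.

\begin{definition}
Let a finite group $G$ act transitively on $\Omega$. Conjugacy classes
$c_1,\dots,c_k$, each acting nontrivially, are \textbf{acyclic} on $\Omega$ if
$T(\tau)$ is a forest for every $\tau\in c_1\times\dots\times c_k$.
\end{definition}

Any subcollection of acyclic classes is acyclic. The property also passes to
quotients and to blocks.

\begin{proposition}\label{prop:blocks}
Let $c_1,\dots,c_k$ be acyclic on $\Omega$. Let $\mathcal B$ be a $G$-invariant
partition of $\Omega$, let $\Delta$ be a block, and let $G_\Delta$ be its
stabilizer. Let $A$ be the set of $i$ for which $c_i$ acts trivially on
$\mathcal B$. Then the classes $c_i$ with $i\notin A$ are acyclic on
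$\mathcal B$, and $G_\Delta$ has $|A|$ classes which are acyclic on $\Delta$.
\end{proposition}

\begin{proof}
Choose $\tau_i\in c_i$ for $i\notin A$, and let $T$ and $T'$ be their incidence
graphs on $\Omega$ and on $\mathcal B$. The map $T\to T'$ is surjective, and it
sends the edges at any vertex onto the edges at its image. A cycle in $T'$
would give an infinite path without backtracking. This would lift to such a
path in the finite forest $T$, which is impossible.

For $i\in A$, some element of $c_i$ acts nontrivially on $\Delta$, since $G$ is
transitive on the blocks. Let $c_i'\subset c_i$ be its conjugacy class in
$G_\Delta$. The incidence graphs on $\Delta$ of elements of the $c_i'$ are
subgraphs of forests.
\end{proof}

\begin{example}\label{ex:wreath}
Let $\Omega$ be the set of binary words of length $d$. Let $\sigma_j$ change
the $j$th letter of the words beginning with $j-1$ zeros, and fix all other
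words. The $\sigma_j$ generate the automorphism group $G$ of the rooted binary
tree of depth $d$. We claim that their classes are acyclic.

Say that an involution in $G$ has \emph{type $j$} if, for some word $u$ of
length $j-1$, it exchanges the words beginning with $u0$ and those beginning
with $u1$, and fixes the rest. Every conjugate of $\sigma_j$ has type $j$. Let
$\tau_j$ have type $j$ for $j=1,\dots,d$. It is enough to show that the graph on
$\Omega$ with one edge for each $2$-cycle of each $\tau_j$ is a forest.

By induction, $\tau_1,\dots,\tau_{d-1}$ give a forest on the words of length
$d-1$. Their graph on $\Omega$ is an unramified double cover of this forest.
So it is a forest in which $u0$ and $u1$ lie in different components, for every
$u$ of length $d-1$. The element $\tau_d$ adds one edge, joining one such pair.
This proves the claim.
\end{example}

\begin{example}
A primitive group can have more than one acyclic class, so
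Lemma~\ref{lem:main} is not just a count of blocks. Let $\Omega=\F_3^2$, and let
$G$ be generated by the translations and the reflections
$(u,v)\mapsto(-u,v)$ and $(u,v)\mapsto(v,u)$. The mirrors of a conjugate of the
first and a conjugate of the second meet in a point. These two elements generate
a dihedral group of order $8$ with orbits of sizes $1,4,4$. Both have index $3$,
so their incidence graph is a forest by \eqref{eq:euler}.
\end{example}

\section{The Hurwitz Locus}

We keep the notation $Y$, $G$, $H$, $\Gamma$, $U$ of the introduction. All
smooth curves carry their hyperbolic metrics. By the Schwarz lemma, holomorphic
maps between them do not increase lengths. By Mumford's criterion \cite{M}, a
subset of $M_g$ is relatively compact if and only if the lengths of closed
geodesics on its curves have a positive lower bound. Hence $w\in U$ if and only
if there is such a bound for the covers in $H$ whose branch points are close to
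$w$.

\begin{proposition}\label{prop:finite}
For an irreducible complete $W\subset U$, the set $Z(W)$ is complete and
$\dim Z(W)=\dim W$.
\end{proposition}

\begin{proof}
The set $\Gamma\cap(W\times\M_g)$ is complete, lies in $W\times M_g$, and maps
onto $W$. It suffices to show that both of its projections have finite fibres.

A point $(w,[C])$ of it is a limit of covers $f_\nu:C_\nu\to Y$ with
$[C_\nu]\to[C]$. Identify $C_\nu$ with $C$ by diffeomorphisms under which the
metrics converge. The $f_\nu$ are $1$-Lipschitz, so a subsequence converges to
a holomorphic map $C\to Y$ of degree $m$. Its branch divisor is the limit
$\sum_i\ind(c_i)\,w_i$ of the branch divisors. For given $w$ there are finitely
many such covers, by the Riemann existence theorem. For given $C$ there are
finitely many nonconstant maps to $Y$, by the theorem of de Franchis, and hence
finitely many $w$.
\end{proof}

\subsection{Strata}

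Let $f:C\to Y$ be a cover in $H$ and let $S\subset\{1,\dots,n\}$. An
\textbf{$S$-disc} is an embedded closed disc $D\subset Y$ which contains the
points $x_i$, $i\in S$, in its interior and contains no other branch point. An
\textbf{$S$-star} is a collection of embedded arcs from a point $y$, which is
not a branch point, to the points $x_i$, $i\in S$. The arcs meet only at $y$ and
contain no other branch point.

A star determines monodromy permutations $\tau=(\tau_i)_{i\in S}$ of
$f^{-1}(y)$, and its preimage in $C$ is the graph $T(\tau)$. Every $S$-star lies
in an $S$-disc, and every $S$-disc contains an $S$-star. If $D$ contains the
star, then the components of $f^{-1}(D)$ correspond to those of $T(\tau)$, and
the Euler characteristics agree by Riemann--Hurwitz. Therefore
\begin{equation}\label{eq:discs}
  \text{$f^{-1}(D)$ is a disjoint union of discs}
  \iff \text{$T(\tau)$ is a forest.}
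\end{equation}

Call $S$ \textbf{harmless} if these conditions hold for every cover in $H$ and
every $S$-disc. The \textbf{clusters} of a point $w\in Y^n$ are the nonempty
sets of the form $\{i\mid w_i=y\}$, for $y\in Y$. The next proposition
describes $U$ as a union of diagonal strata.

\begin{proposition}\label{prop:strata}
If $w\in U$, then every nonempty subset of a cluster of $w$ is harmless.
Conversely, if all clusters of $w$ are harmless, then $w\in U$.
\end{proposition}

\begin{proof}
Let $w\in U$, and suppose that $w_i=y$ for all $i\in S$. Since $U$ is open, we
may move the other coordinates and assume that they are distinct from each
other and from $y$. Choose a coordinate disc $D_0=\{|z|\leq1\}$ centred at $y$
which contains none of them.

Let $f:C\to Y$ be in $H$, let $D$ be an $S$-disc, and let $0<\epsilon<1$. There
is a homeomorphism $\Phi$ of $Y$, isotopic to the identity, with
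\begin{equation*}
  \Phi(D)=D_0,\qquad \Phi(x_j)=w_j\ \ (j\notin S),\qquad
  |z(\Phi(x_i))|<\epsilon\ \ (i\in S).
\end{equation*}
Give $C$ the complex structure for which $\Phi\circ f$ is holomorphic. The
isotopy joins this cover to $f$ in the Hurwitz space, so it lies in $H$. As
$\epsilon\to0$, its branch points tend to $w$.

Each component of the preimage of $\{\epsilon<|z|<1\}$ is an annulus of modulus
at least $\log(1/\epsilon)/(2\pi m)$. If an annulus of modulus $\mu$ has
essential core, the corresponding closed geodesic has length at most $\pi/\mu$.
Since $w\in U$, the cores must be null-homotopic for small $\epsilon$. Thus
every component $\gamma$ of $f^{-1}(\partial D)$ bounds a disc in $C$.

This disc is a union of components of $f^{-1}(D)$ and of $f^{-1}(Y\setminus D)$.
Components of the second kind have positive genus, because $Y\setminus D$ does.
So none of them occurs, and the disc is the component of $f^{-1}(D)$ adjacent
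to $\gamma$. Every component of $f^{-1}(D)$ has a boundary curve, so all of them
are discs. Hence $S$ is harmless.

For the converse, choose $\rho>0$ such that $3\rho$ is less than the
injectivity radius of $Y$, and the closed discs of radius $3\rho$ about the
distinct coordinates of $w$ are disjoint. Let $f:C\to Y$ be a cover in $H$ with
each $x_i$ at distance less than $\rho$ from $w_i$. Consider a loop in $C$ of
length less than $\rho$. If its image comes within $2\rho$ of some $w_i$, it
lies in the disc of radius $3\rho$ about $w_i$, which is an $S$-disc for a
cluster $S$. Otherwise the image lies in a disc of radius $\rho$ containing no
branch point. In both cases the loop lies in a disc in $C$. So $C$ has no closed
geodesic shorter than $\rho$, and $w\in U$.
\end{proof}

\begin{proposition}\label{prop:cluster}
If $W\subset U$ is irreducible and complete of dimension $d\geq1$, then there is
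a set $S$ with $d$ elements all of whose nonempty subsets are harmless. In
particular $d\leq m-1$.
\end{proposition}

\begin{proof}
Fix $y\in Y$. Some coordinate is nonconstant on $W$, and so maps $W$ onto $Y$.
A component of its fibre over $y$ is complete of dimension $d-1$. Repeating
this, we reach a point of $W$ with $d$ coordinates equal to $y$. Now apply
Proposition~\ref{prop:strata}. The inequality follows from \eqref{eq:discs} and
\eqref{eq:euler}.
\end{proof}

\subsection{Prescribing the Monodromy of a Star}

By \eqref{eq:discs}, if the classes $c_i$, $i\in S$, are acyclic, then $S$ is
harmless. We need the converse. The difficulty is that the arcs of a star are
embedded and disjoint, which restricts the conjugates that can occur. This is
the only place where (a) or (b) is used.

\begin{proposition}\label{prop:realize}
Let $S$ be harmless. Assume \textup{(a)}, or assume \textup{(b)} and
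$|S|\leq\log_2m+1$. Then the classes $c_i$, $i\in S$, are acyclic.
\end{proposition}

\begin{proof}
Say $S=\{1,\dots,k\}$, and choose any $\tau_i\in c_i$ for $i\in S$. We must find
a cover in $H$ and an $S$-star with these monodromies.

Assume (a), and choose any $\tau_i\in c_i$ for $i>k$. The image of
$\tau_1\cdots\tau_n$ in $G/[G,G]$ depends only on the classes. It is trivial,
because the Hurwitz space is nonempty. So we can solve
\begin{equation*}
  \tau_1\cdots\tau_n\prod_{j=1}^h[a_j,b_j]=1
\end{equation*}
with $a_1,\dots,a_{\rk(G)}$ generating $G$ and $b_1=\dots=b_{\rk(G)}=1$. The
Riemann existence theorem gives the required cover, and a standard system of
generators of the fundamental group gives the star.

Now assume (b). Fix a cover in $H$, with branch set $X$. Let $P\to Y\setminus X$
be the associated principal $G$-bundle, which is connected.

\emph{Step 1.} We show that a principal $G$-bundle on a closed oriented surface
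of genus $h'\geq|G|$, with finitely many points removed, is trivial over some
nonseparating simple closed curve.

The closed surface is the double of a sphere with $h'+1$ holes, and we may
assume that one half contains none of the removed points. The fundamental group
of this half has a basis $e_1,\dots,e_{h'}$ for which each product
$e_{i+1}\cdots e_j$, with $0\leq i<j\leq h'$, is represented by a simple closed
curve. These curves are nonzero in the homology of the closed surface, so they
are nonseparating. Two of the $h'+1$ elements $1,e_1,e_1e_2,\dots$ have the same
monodromy. Hence one of the curves has trivial monodromy.

\emph{Step 2.} Cut along such a curve and cap the two holes with discs. The
bundle extends over the discs and the genus drops by one. We can repeat Step~1,
keeping the new curve away from the caps. Put $t=k+\lfloor\log_2|G|\rfloor$.
Since $m\leq|G|$, we have $t-1\leq2\log_2|G|\leq2|G|$, and so
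$h-(t-1)\geq|G|$. We obtain $t$ disjoint simple closed curves in $Y\setminus X$
which have trivial monodromy and connected complement.

The group $G$ is generated by the monodromy group of this complement together
with one element for each curve, given by a loop crossing that curve once and
missing the others. A strictly increasing chain of subgroups of $G$ has at most
$\log_2|G|$ steps, so at most that many of these elements are needed. Therefore
we can select $k$ of the curves, say $\gamma_1,\dots,\gamma_k$, whose complement
still has monodromy group $G$.

Cut $Y$ along $\gamma_1,\dots,\gamma_k$ only, and cap with discs
$E_1^\pm,\dots,E_k^\pm$. This gives a closed surface $Y_0$ and a
\emph{connected} principal $G$-bundle $P_0\to Y_0\setminus X$.

\emph{Step 3.} Choose a base point $y$ outside $X$ and the caps. In the
complement of the caps, choose embedded arcs $\alpha_i^-$ from $y$ to
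$\partial E_i^-$ and $\alpha_i^+$ from the matching point of $\partial E_i^+$ to
$x_i$, disjoint except at $y$. After regluing they form an $S$-star in $Y$.

Fix $i$. Push the disc $E_i^+$ around a loop $\lambda$ in $Y_0\setminus X$, by
an isotopy of $Y_0$ which fixes $y$, the other caps and a neighbourhood of $X$,
and which returns $E_i^+$ to itself pointwise. Any homotopy class $\lambda$ can
be used. The final homeomorphism carries the arcs to another disjoint system,
and so gives another $S$-star. Up to homotopy in $Y_0\setminus X$, the arc
$\alpha_i^+$ is composed with $\lambda^{\pm1}$ and the other arcs are unchanged.

Parallel transport in $P_0$ depends only on these homotopy classes. Since $P_0$
is connected, we can therefore conjugate the $i$th monodromy by any element of
$G$ while keeping the others fixed. Doing this for each $i$ gives a star with
monodromies $\tau_1,\dots,\tau_k$.
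\end{proof}

\subsection{Complete Subvarieties}

We now deduce the results of the introduction from Lemma~\ref{lem:main}, whose
proof occupies Section~\ref{sec:trace}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\dim Z(W)=\dim W$, and take $S$ as in Proposition~\ref{prop:cluster}. If
$d>\log_2m$, then $S$ has a subset with $\lfloor\log_2m\rfloor+1$ elements. Its
classes are acyclic by Proposition~\ref{prop:realize}, contradicting
Lemma~\ref{lem:main}(1). So $2^d\leq m$, and Proposition~\ref{prop:realize}
applies to $S$ itself. By Lemma~\ref{lem:main}(3),
\begin{equation*}
  2^d\leq\sum_{i\in S}s_i\leq2\sum_{i\in S}\ind(c_i)\leq2r .
\end{equation*}
Invariant partitions of the sheets correspond to intermediate covers. So if
$2^d=m$, Lemma~\ref{lem:main}(2) factors every cover in $H$ into $d$ double
covers.

For the converse, take $G$ as in Example~\ref{ex:wreath} and $n=2d$. Let
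$c_{2j-1}=c_{2j}$ be the class of $\sigma_j$. The Hurwitz space is nonempty,
since the $\sigma_j$ generate $G$ and $\sigma_1^2\cdots\sigma_d^2=1$.

There is an irreducible complete curve $B\subset F(Y,2)$. Indeed, the difference
map $Y\times Y\to\operatorname{Jac}(Y)$ has two-dimensional image and contracts
the diagonal to $0$, so we can take a component of the preimage of a hyperplane
section missing $0$ (compare \cite{CGO}). Put $W=B^d\subset Y^{2d}$. A cluster
of a point of $W$ contains at most one of $2j-1$ and $2j$, for each $j$. So it
is harmless by Example~\ref{ex:wreath}. Hence $W\subset U$ by
Proposition~\ref{prop:strata}, and $\dim Z(W)=d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tower}]
By \eqref{eq:RH}, we have $g_j-1\geq m_j(g_{j-1}-1)$. A step satisfying (a) or
(b) raises the dimension by at most $\log_2m_j$. Summing over $j$ gives the
first claim.

Suppose that $m_j\leq M$ for all $j$. Since $g_{j-1}>2^{j-1}$, the $j$th step
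satisfies (b) unless $j<\log_2(6\cdot M!)$. Each of these early steps raises the
dimension by less than $M$, by Proposition~\ref{prop:cluster}.
\end{proof}

\section{Trace Computations}\label{sec:trace}

Let $G$, $\Omega$, $c_i$ and $s_i$ be as in Lemma~\ref{lem:main}. We regard
elements of $G$ as permutation matrices acting on $\mathbb R^\Omega$, with its
standard inner product.

\subsection{Commuting Random Walks}

Define
\begin{equation}\label{eq:R}
  R_i=I+\frac{m}{2s_i|c_i|}\sum_{\tau\in c_i}(\tau+\tau^{-1}-2I).
\end{equation}
By transitivity, each point of $\Omega$ is moved by exactly $s_i|c_i|/m$
elements of $c_i$. So $R_i$ has zero diagonal. It is symmetric, its entries are
nonnegative, and its rows sum to $1$. Its eigenvalues therefore lie in
$[-1,1]$. Moreover $R_i(x,y)>0$ if and only if $x\neq y$ and $y=\tau^{\pm1}x$
for some $\tau\in c_i$.

Class sums are central in the group algebra, so the $R_i$ commute with $G$ and
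with each other. For $A\subset\{1,\dots,k\}$ put $R_A=\prod_{i\in A}R_i$. This
is again a symmetric matrix with nonnegative entries and row sums $1$.

\begin{lemma}\label{lem:trace}
If $A\neq\emptyset$, then $R_A$ has zero diagonal. If $A$ and $A'$ are disjoint
and not both empty, then $R_A$ and $R_{A'}$ have no nonzero entry in the same
position.
\end{lemma}

\begin{proof}
Write $A=\{i_1,\dots,i_l\}$, and suppose that $R_A(x_0,x_0)>0$. Then there are
points $x_0,x_1,\dots,x_l=x_0$ and elements $\tau_{i_j}\in c_{i_j}$ such that
$x_{j-1}$ and $x_j$ are distinct points of one orbit $O_j$ of $\tau_{i_j}$. This
gives a closed walk in the incidence graph of $\tau_{i_1},\dots,\tau_{i_l}$. The
indices $i_j$ are distinct, so the walk crosses the edge from $x_0$ to
$(i_1,O_1)$ exactly once. That cannot happen in a forest.

The second claim follows from
\begin{equation*}
  \sum_{x,y}R_A(x,y)R_{A'}(x,y)=\tr R_{A\cup A'}=0. \qedhere
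\end{equation*}
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}

\emph{Part} (1). Consider the Riesz product
\begin{equation*}
  \Pi=\prod_{i=1}^k(I+R_i)=\sum_A R_A .
\end{equation*}
Its factors are commuting positive semidefinite matrices, so it is positive
semidefinite. It acts on the constant functions by $2^k$. By
Lemma~\ref{lem:trace} its trace is $\tr I=m$. Hence $2^k\leq m$.

\medskip

\emph{Part} (2). We use induction on $m$, the cases $m\leq2$ being clear. Let
$m=2^k\geq4$. We first find an invariant partition other than the two trivial
ones.

Equality in part (1) means that $\Pi$ vanishes on the orthogonal complement of
the constants. The product $\prod_{i\geq2}(I+R_i)$ does not vanish there, since
it has trace $2^k$ and acts on the constants by $2^{k-1}$. So $I+R_1$ is not
injective, and there is a nonzero $v$ with $R_1v=-v$.

Join $x$ and $y$ by an edge when $R_1(x,y)>0$. This graph on $\Omega$ is
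$G$-invariant and has no isolated points. If it is disconnected, its components
form the required partition. Suppose that it is connected. At a point $x$ where
$|v|$ is maximal, the equation $R_1v=-v$ forces $v(y)=-v(x)$ for every neighbour
$y$. So $|v|$ is constant and the graph is bipartite. Its bipartition is unique,
hence invariant, and both parts have $m/2\geq2$ elements.

Let $\mathcal B$ be the partition just found, and use the notation of
Proposition~\ref{prop:blocks}. That proposition and part (1) give
\begin{equation*}
  |\mathcal B|\geq2^{k-|A|},\qquad |\Delta|\geq2^{|A|}.
\end{equation*}
Since $|\mathcal B|\,|\Delta|=2^k$, both are equalities. By induction there are
chains of the required kind for $G$ acting on $\mathcal B$ and for $G_\Delta$
acting on $\Delta$. Transport the second chain to all blocks using $G$, and
append it to the first.

\medskip

\emph{Part} (3). For a matrix $L$ put $\|L\|=\frac1m\sum_{x,y}|L(x,y)|$. By
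Lemma~\ref{lem:trace}, we have $\|R_B-R_{B^c}\|=2$ for every
$B\subset\{1,\dots,k\}$. Pass from $B$ to its complement by changing the
membership of $1,2,\dots,k$ in turn. Apply the triangle inequality and average
over $B$. This gives
\begin{equation}\label{eq:path}
  2\leq\sum_{j=1}^k2^{1-k}\sum_{A\not\ni j}\|(R_j-I)R_A\| .
\end{equation}

Fix $j$ and $\tau\in c_j$. Let $\Sigma$ be the set of points moved by $\tau$,
and let $\mathbf 1_\Sigma$ be its indicator function. The difference
$R_A(\tau x,y)-R_A(x,y)$ vanishes if $x\notin\Sigma$. It also vanishes if
$y\notin\Sigma$, because $R_A(\tau x,\tau y)=R_A(x,y)$. The same holds for
$\tau^{-1}$. Hence
\begin{equation*}
  \|(\tau^{\pm1}-I)R_A\|\leq
  \frac2m\,\langle\mathbf 1_\Sigma,R_A\mathbf 1_\Sigma\rangle .
\end{equation*}
The right side is the same for all $\tau\in c_j$. So by \eqref{eq:R}, the $j$th
term of \eqref{eq:path} is at most
\begin{equation}\label{eq:term}
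  \frac2{s_j}\,\langle\mathbf 1_\Sigma,P_j\mathbf 1_\Sigma\rangle,
  \qquad\text{where}\quad P_j=2^{1-k}\prod_{i\neq j}(I+R_i).
\end{equation}

Put $Q=\frac14P_j(2I+\tau+\tau^{-1})$. This is a product of commuting positive
semidefinite matrices, and $Q\mathbf 1_\Sigma=P_j\mathbf 1_\Sigma$. Let
$x\in\Sigma$. Lemma~\ref{lem:trace} gives $P_j(x,x)=2^{1-k}$. Since
$R_j(x,\tau^{\pm1}x)>0$, it also gives $P_j(x,\tau^{\pm1}x)=0$. Therefore
$Q(x,x)=2^{-k}$. As $Q$ is positive semidefinite, $|Q(x,y)|\leq2^{-k}$ for all
$x,y\in\Sigma$. So
\begin{equation*}
  \langle\mathbf 1_\Sigma,P_j\mathbf 1_\Sigma\rangle\leq2^{-k}s_j^2 .
\end{equation*}
Substituting in \eqref{eq:term} and \eqref{eq:path} gives
$2\leq2^{1-k}(s_1+\dots+s_k)$, which is part (3). \qed

\end{document}
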